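\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Sres}{\operatorname{Sres}}
\newcommand{\PSres}{\operatorname{PSres}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\SylM}{\operatorname{SylM}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\backslash}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Subresultants in multiple roots without determinants]{Subresultants and Sylvester Double Sums in Multiple Roots, without Determinants}
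\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write every subresultant of two monic polynomials, whatever the multiplicities of their roots, as a sum of products of differences. The sum is indexed by the plane partitions in a box and has neither denominators nor signs. From it we derive an extension of Sylvester's double sums to multiple roots which is again a sum of products, and which agrees term by term with Sylvester's expression for simple roots. The earlier formulas of D'Andrea, Krick, Szanto and Valdettaro and of Roy and Szpirglas require confluent Schur polynomials or generalized Vandermonde determinants. A further formula gives all the double sums in terms of the distinct roots, with coefficients in product form. The formulas hold in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is a field of arbitrary characteristic. For finite lists $Y$ and $Z$ we write $\R(Y,Z):=\prod_{y\in Y,\,z\in Z}(y-z)$, an empty product being $1$. Take lists $A=(a_1,\dots,a_m)$ and $B=(b_1,\dots,b_n)$ in $\K$, with $m,n\ge1$, and put
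$$f:=\R(x,A),\qquad g:=\R(x,B).$$
When neither list has a repeated entry, the \emph{double sum} of Sylvester \cite{Syl} is defined for $0\le p\le m$ and $0\le q\le n$ by
\begin{equation}\label{double}
\Syl_{p,q}(A,B)(x):=\sum_{\substack{A'\subset A,\ B'\subset B\\ |A'|=p,\ |B'|=q}}
\frac{\R(A',B')\,\R(A\sm A',B\sm B')\,\R(x,A'\cup B')}{\R(A',A\sm A')\,\R(B',B\sm B')}.
\end{equation}
The case $q=0$ is called the \emph{single sum}.

Call an integer $d$ \emph{admissible} if $0\le d\le\min\{m,n\}$ and $2d<m+n$. For such $d$, the \emph{subresultant} $\Sres_d(f,g)(x)$ is the determinant with one row for each of
$$x^{n-d-1}f,\dots,xf,f,\ x^{m-d-1}g,\dots,xg,g,$$
the row consisting of the coefficients of $x^{m+n-d-1},\dots,x^{d+1}$ followed by the polynomial itself. Its coefficient of $x^d$ is the \emph{principal subresultant} $\PSres_d(f,g)$. Sylvester proved (see also \cite{LP,DHKS07,RS11}) that if $d=p+q$ is admissible, then
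\begin{equation}\label{sylvester}
\Syl_{p,q}(A,B)(x)=(-1)^{p(m-d)}\binom dp\Sres_d(f,g)(x).
\end{equation}

For $d=0$ this is the product formula $\R(A,B)$ for the resultant, which is unaffected by repeated roots. For $d>0$, repeated roots make denominators in \eqref{double} vanish. The sum as a whole is a polynomial in $A$, $B$ and $x$ with integer coefficients, so it has a value for arbitrary lists. As in \cite{RS20}, we call this value the double sum, and we keep the notation $\Syl_{p,q}(A,B)(x)$ for it. The difficulty is to find a formula for it. D'Andrea, Krick and Szanto \cite[\S2.2]{DKS} pointed out two missing things in the case of multiple roots: a simple expression for the subresultants in differences of roots, and a simple form of the double sums for all $p$ and $q$.

Formulas were found for $d=1$ and $d=m-1$ in \cite{DKS}, and for $f=(x-a)^m$, $g=(x-b)^n$ in \cite{BDKSV,BKSV}. D'Andrea, Krick, Szanto and Valdettaro \cite{DKSV} extended the single sum to arbitrary multiplicities. Their summands are products and quotients of differences when $d$ is at least the total number of repetitions in $A$ and $B$ \cite[Th.~1.2]{DKSV}. For smaller $d$, their main theorem \cite[Th.~1.5]{DKSV} needs a further signed sum of products of three confluent Schur polynomials, which are quotients of determinants. They also asked for an extension of the double sums. Roy and Szpirglas \cite{RS20} then gave one, in characteristic zero, whose summands contain two generalized Vandermonde determinants. These determinants do not factor in general.

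Here we give formulas with no determinants, for all orders and all multiplicities. The first one does not even have denominators.

\begin{definition}\label{defP}
Let $\Pi_d(m,n)$ be the set of $(m-d)\times(n-d)$ matrices $\pi=(\pi_{ij})$ with entries in $\{0,\dots,d\}$ that increase weakly along rows and down columns. Up to a rotation, these are the plane partitions in a box. This set consists of the empty matrix if $d=\min\{m,n\}$, and is empty if $d>\min\{m,n\}$. Put
$$\R_\pi(A,B):=\prod_{i=1}^{m-d}\prod_{j=1}^{n-d}\big(a_{i+\pi_{ij}}-b_{j+\pi_{ij}}\big),\qquad
\cP_d(A,B):=\sum_{\pi\in\Pi_d(m,n)}\R_\pi(A,B).$$
For admissible $d$, let $\ell(\pi):=\pi_{m-d,1}$ be the lower left entry of $\pi$, with $\ell(\pi):=0$ if $d=m$ and $\ell(\pi):=d$ if $d=n$, and put
$$\cQ_d(A,B)(x):=\sum_{\pi\in\Pi_d(m,n)}\R_\pi(A,B)\prod_{k=1}^{\ell(\pi)}(x-b_k)\prod_{k=\ell(\pi)+1}^{d}(x-a_{m-d+k}).$$
\end{definition}

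\begin{theorem}\label{main1}
Let $f,g\in\K[x]$ be monic, and let $A$ and $B$ list their roots with multiplicity, in any order. For every admissible $d$,
$$\Sres_d(f,g)(x)=\cQ_d(A,B)(x).$$
In particular, $\PSres_d(f,g)=\cP_d(A,B)$.
\end{theorem}

The statement on the principal subresultant also follows from known results on factorial Schur functions, as we explain in Section~\ref{sschur}. The formula for the whole polynomial is new as far as we know. Corollary~\ref{optimal} shows that no formula of the same kind has fewer summands.

\begin{example}
For $m=3$, $n=2$ and $d=1$ there are three matrices $\pi$, and
\begin{align*}
\Sres_1(f,g)(x)={}&(a_1-b_1)(a_2-b_1)(x-a_3)+(a_1-b_1)(a_3-b_2)(x-b_1)\\
&+(a_2-b_2)(a_3-b_2)(x-b_1).
\end{align*}
For $f=(x-a)^3$ and $g=(x-b)^2$ this is $(a-b)^2\big((x-a)+2(x-b)\big)$.
\end{example}

We turn to the double sums. Following \cite{DKSV}, we select some distinct roots of each polynomial, and only these are allowed in the denominators. Unions and differences of lists are taken with multiplicity, and a union may be ordered in any way.

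\begin{definition}\label{defM}
Let $\ov A\subset A$ and $\ov B\subset B$ be sublists, each without repeated entries, of lengths $\ov m$ and $\ov n$. Set
$$A^*:=A\sm\ov A,\quad B^*:=B\sm\ov B,\quad m':=|A^*|,\quad n':=|B^*|,\quad \delta:=m'+n'.$$
For $A'\subset\ov A$ and $B'\subset\ov B$, put
$$W(A',B'):=\frac{\R(A^*,\ov B\sm B')\,\R(\ov A\sm A',B\sm B')}{\R(\ov A\sm A',A')\,\R(B',\ov B\sm B')}.$$
For $0\le p\le m$ and $0\le q\le n$ with $d:=p+q<\ov m+\ov n$, define
$$\SylM_{p,q}(A,B)(x):=(-1)^{p(m-d)}\!\!\sum_{\substack{A'\subset\ov A,\ B'\subset\ov B\\ |A'|+|B'|=d}}\!\! W(A',B')\,T(A',B')\,\R(x,A'\cup B'),$$
where
$$T(A',B'):=\begin{cases}
\dbinom dp\,\cP_d(A^*\cup A',\,B^*\cup B')&\text{if }d<\delta,\\[4mm]
\dbinom{\delta}{m'+|A'|-p}\,\cP_\delta(B^*\cup B',\,A^*\cup A')&\text{if }d\ge\delta.
\end{cases}$$
As usual, $\binom\delta k=0$ unless $0\le k\le\delta$.
\end{definition}

Suppose that the roots are simple and that $\ov A=A$, $\ov B=B$. Then $\delta=0$, so $T(A',B')$ is $\R(B',A')$ if $|A'|=p$ and is zero otherwise. Thus Definition~\ref{defM} becomes \eqref{double}, term by term. Our second main result is the following.

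\begin{theorem}\label{main2}
Let $A$ and $B$ be arbitrary lists in $\K$. For every choice of $\ov A$, $\ov B$, $p$ and $q$ as in Definition~\ref{defM},
$$\Syl_{p,q}(A,B)(x)=\SylM_{p,q}(A,B)(x).$$
In particular, if $d=p+q$ is admissible, then
$$\SylM_{p,q}(A,B)(x)=(-1)^{p(m-d)}\binom dp\Sres_d(f,g)(x).$$
\end{theorem}

The case $q=0$ and $d\ge\delta$, with $d$ admissible, is \cite[Th.~1.2]{DKSV}. The condition $d<\ov m+\ov n$ does not leave any double sum without a formula: for admissible $d$ one can always use \eqref{sylvester} and Theorem~\ref{main1}, and Corollary~\ref{rest} gives a formula without denominators for all other $d$.

\begin{example}
Take $A=(a,a,a)$, $B=(b,b,b)$, $\ov A=(a)$, $\ov B=(b)$ and $(p,q)=(1,0)$, so that $d=1<\delta=4$. There are two summands. In both of them $W=(a-b)^2$ and $T=3(a-b)^2$, hence
$$\Sres_1(f,g)(x)=3(a-b)^4\big((x-a)+(x-b)\big).$$

Next take $A=(a,a)$, $\ov A=(a)$, $B=\ov B=(b_1,b_2)$ and $(p,q)=(1,1)$. Now $d=2>\delta=1$, and $d$ is not admissible. All three factors $T$ equal $1$, and $\SylM_{1,1}(A,B)(x)$ is
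$$(x-b_1)(x-b_2)+\frac{(a-b_2)(x-a)(x-b_1)}{b_1-b_2}+\frac{(a-b_1)(x-a)(x-b_2)}{b_2-b_1}.$$
This equals $f+g$, which is the value of $\Syl_{1,1}$ for $m=n=2$.
\end{example}

In the two theorems above, a root of high multiplicity produces many equal summands. Theorem~\ref{main3} is of a different type. It expresses every double sum, for all $p$ and $q$, through the distinct roots, with integer coefficients given by explicit products.

\medskip
Section~\ref{s2} presents an interpolation identity for double sums in several variables. Section~\ref{s3} contains the proofs of Theorems~\ref{main1} and~\ref{main2} and the formula in the distinct roots. Section~\ref{s4} deals with the B\'ezout coefficients and the double sums of non-admissible order, and Section~\ref{s5} relates our formulas to earlier ones. The longer computations are collected in the Appendix.

\section{An interpolation identity for double sums}\label{s2}

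In this section $A$, $B$ and $X$ are disjoint sets of indeterminates, possibly empty, with $|A|=m$ and $|B|=n$. Following Krick, Szanto and Valdettaro \cite{KSV}, we replace $x$ in \eqref{double} by the set $X$. We also adjust the sign. For $p,q\ge0$ and $d=p+q$, put
$$S_{p,q}(A,B;X):=\sum_{\substack{A'\subset A,\ B'\subset B\\ |A'|=p,\ |B'|=q}}
\frac{\R(B',A')\,\R(A\sm A',B\sm B')\,\R(X,A'\cup B')}{\R(A\sm A',A')\,\R(B',B\sm B')}.$$
This is zero if $p>m$ or $q>n$. Since $pq+p(m-p)\equiv p(m-d)\pmod 2$,
\begin{equation}\label{normal}
S_{p,q}(A,B;x)=(-1)^{p(m-d)}\Syl_{p,q}(A,B)(x).
\end{equation}

For a list $Y=(y_1,y_2,\dots)$, write $\Delta(Y):=\prod_{i<j}(y_j-y_i)$. The product $\Delta(A)\Delta(B)S_{p,q}(A,B;X)$ is an integer polynomial which is alternating in $A$ and in $B$. It is therefore divisible by $\Delta(A)\Delta(B)$, and $S_{p,q}(A,B;X)\in\Z[A,B,X]$.

\begin{proposition}\label{interp}
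Let $\ov A\subset A$ and $\ov B\subset B$, with the notation of Definition~\ref{defM}. Suppose that $d=p+q<\ov m+\ov n$ and $|X|\le\ov m+\ov n-d$. Then
$$S_{p,q}(A,B;X)=\!\!\sum_{\substack{A'\subset\ov A,\ B'\subset\ov B\\ |A'|+|B'|=d}}\!\! W(A',B')\,S_{p,q}(A^*\cup A',B^*\cup B';\emptyset)\,\R(X,A'\cup B').$$
\end{proposition}

The proof, in Section~\ref{a1}, interpolates at the points of $\ov A\cup\ov B$. This choice of nodes comes from \cite{DKSV}. There, however, at least $m+n-d$ nodes are required, and the Schur polynomials arise from the auxiliary nodes added to reach that number. Proposition~\ref{interp} requires only $d+1$ nodes.

\begin{example}
For $(p,q)=(1,0)$, $\ov A=\{a\}$ and $\ov B=\{b\}$, the proposition reads
\begin{align*}
S_{1,0}(A,B;x)={}&\R(A\sm a,b)\,S_{1,0}(A,B\sm b;\emptyset)\,(x-a)\\
&+\R(a,B\sm b)\,S_{1,0}(A\sm a,B;\emptyset)\,(x-b).
\end{align*}
This is linear interpolation at $a$ and $b$, in which the denominator $a-b$ has cancelled.
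\end{example}

We also need the classical description of these sums by Hankel determinants. For a polynomial $\varphi(t)$, consider the sums of residues
$$L_A(\varphi):=\sum_{a\in A}\res_{t=a}\frac{\varphi(t)}{f(t)g(t)},\qquad
L_B(\varphi):=\sum_{b\in B}\res_{t=b}\frac{\varphi(t)}{f(t)g(t)}.$$
By the residue theorem,
\begin{equation}\label{residue}
L_A(\varphi)+L_B(\varphi)=0\qquad\text{if }\deg\varphi\le m+n-2.
\end{equation}
The next lemma is essentially known (compare \cite{DHKS09,KSV,RS20}). We prove it in order to fix the signs and the range.

\begin{lemma}\label{hankel}
Let $C:=A\cup B$ and $d=p+q$.
\begin{enumerate}
\item With $C'$ running over the subsets of $C$ that have $p$ elements in $A$ and $q$ elements in $B$,
$$S_{p,q}(A,B;X)=(-1)^{dn+q}\,\R(A,B)\sum_{C'}\frac{\R(X,C')}{\R(C\sm C',C')}.$$
\item $S_{p,q}(A,B;X)$ is the coefficient of $w^q$ in
$$(-1)^{d(m-d)+\binom d2}\,\R(A,B)\,\det\Big((L_A-wL_B)\big(\R(X,t)\,t^{i+j}\big)\Big)_{0\le i,j<d}.$$
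\item If $2d+|X|\le m+n$, then $S_{p,q}(A,B;X)=\binom dpS_{d,0}(A,B;X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $C'=A'\cup B'$ we have
\begin{align*}
\R(A,B)&=(-1)^{pq}\,\R(B',A')\,\R(A',B\sm B')\,\R(A\sm A',B')\,\R(A\sm A',B\sm B'),\\
\R(C\sm C',C')&=(-1)^{d(n-q)}\,\R(A\sm A',A')\,\R(A\sm A',B')\,\R(A',B\sm B')\,\R(B',B\sm B').
\end{align*}
Divide, and note that $pq+d(n-q)\equiv dn+q\pmod2$.

(2) Let $F:=fg$. By the Cauchy--Binet formula, the determinant equals
$$\sum_{C'\subset C,\ |C'|=d}(-w)^{|C'\cap B|}\,\frac{\Delta(C')^2\,\R(X,C')}{\prod_{c\in C'}F'(c)}.$$
Moreover $\prod_{c\in C'}F'(c)=(-1)^{\binom d2+d(m+n-d)}\Delta(C')^2\,\R(C\sm C',C')$. Now apply (1).

(3) By \eqref{residue}, we may replace $L_A-wL_B$ by $(1+w)L_A$ in (2).
\end{proof}

\section{Application to subresultants and double sums}\label{s3}

\subsection{The formula without denominators}

Fix an admissible $d\ge1$. A \emph{cell} is a pair $(i,j)$ with $1\le i\le m$ and $1\le j\le n$, placed as in a matrix. A \emph{diagonal} consists of the cells with a given value of $j-i$. A \emph{path} is a sequence of cells in which every step goes up, from $(i,j)$ to $(i-1,j)$, or right, from $(i,j)$ to $(i,j+1)$. Put
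$$u_k:=(m-d+k,\,k),\qquad v_k:=(k,\,n-d+k)\qquad(1\le k\le d).$$
These are the cells of the diagonals $j-i=d-m$ and $j-i=n-d$. For a path $\gamma$ that starts at $u_k$ and has at least one step, set
$$\xi(\gamma):=\begin{cases}x-b_k&\text{if its first step goes up,}\\ x-a_{m-d+k}&\text{if its first step goes right.}\end{cases}$$

Let $\mathcal F$ be the set of families $\Gamma=(\gamma_1,\dots,\gamma_d)$ of pairwise disjoint paths, with $\gamma_k$ going from $u_k$ to $v_k$. A cell $(i,j)$ is \emph{free} for $\Gamma$ if $d-m\le j-i\le n-d$ and it lies on none of the paths.

\begin{proposition}\label{paths}
For indeterminates $A$ and $B$ and admissible $d\ge1$,
$$S_{d,0}(A,B;x)=\sum_{\Gamma\in\mathcal F}\ \prod_{k=1}^d\xi(\gamma_k)\prod_{(i,j)\text{ free}}(a_i-b_j).$$
\end{proposition}

This is proved in Section~\ref{a2}. We pass from paths to plane partitions by a standard bijection (see \cite{Kre} and \cite[\S2]{MPP}), which we spell out because we must keep track of the first steps.

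\begin{proof}[Proof of Theorem~\ref{main1}]
Both sides are integer polynomials in $A$, $B$ and $x$, so we may take the roots to be indeterminates. By \eqref{sylvester} and \eqref{normal}, $\Sres_d(f,g)(x)=S_{d,0}(A,B;x)$. For $d=0$ this is $\R(A,B)=\cQ_0(A,B)(x)$. For $d\ge1$ we must identify the sum in Proposition~\ref{paths} with $\cQ_d(A,B)(x)$.

Let $\gamma_k$ be a path from $u_k$ to $v_k$. Its translate by $(1-k,1-k)$ goes from $(m-d+1,1)$ to $(1,n-d+1)$. The cells to the upper left of this translate form a Young diagram $\lambda^k$ inside the $(m-d)\times(n-d)$ rectangle, and each such diagram comes from exactly one path.

Fix a diagonal with $d-m\le j-i\le n-d$, and number its cells from the top. If $\lambda^k$ has $h_k$ cells on this diagonal, then $\gamma_k$ crosses it at the cell number $h_k+k$. Two paths cannot change their order along the diagonals without meeting. Hence the paths are pairwise disjoint exactly when $h_1\le\dots\le h_d$ on every diagonal, that is, when $\lambda^1\subset\dots\subset\lambda^d$. Consequently
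$$\pi_{ij}:=\#\{k:(i,j)\notin\lambda^k\}\qquad(1\le i\le m-d,\ 1\le j\le n-d)$$
defines a bijection $\Gamma\mapsto\pi$ from $\mathcal F$ onto $\Pi_d(m,n)$.

Our diagonal has $d$ more cells in the $m\times n$ rectangle than in the $(m-d)\times(n-d)$ rectangle, so it has as many free cells as it has cells in the smaller rectangle. Let $(i,j)$ be its $h$-th cell, lying in the smaller rectangle. Exactly $h_k$ free cells precede $\gamma_k$ on the diagonal. So the number of paths that precede the $h$-th free cell is $\#\{k:h_k<h\}=\pi_{ij}$, and this free cell is $(i+\pi_{ij},j+\pi_{ij})$. The product over all free cells is therefore $\R_\pi(A,B)$.

Finally, if $d<\min\{m,n\}$, the first step of $\gamma_k$ goes up if and only if $(m-d,1)\notin\lambda^k$, that is, $k\le\pi_{m-d,1}$. If $d=m$ all steps go right, and if $d=n$ all steps go up. In each case
$$\prod_{k=1}^d\xi(\gamma_k)=\prod_{k=1}^{\ell(\pi)}(x-b_k)\prod_{k=\ell(\pi)+1}^d(x-a_{m-d+k}),$$
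which completes the proof.
\end{proof}

By MacMahon's formula (see for instance \cite[\S2]{MPP}), the number of summands in Theorem~\ref{main1} is
$$M:=|\Pi_d(m,n)|=\prod_{i=1}^{m-d}\prod_{j=1}^{n-d}\frac{d+i+j-1}{i+j-1}.$$
The absence of signs has the following consequences.

\begin{corollary}\label{optimal}
Let $d$ be admissible.
\begin{enumerate}
\item Let $A$ and $B$ be indeterminates. Suppose that $\Sres_d(f,g)=\sum_kc_kU_k$, where $c_k\in\mathbb C$ and each $U_k$ is a product of differences of elements of $A\cup B\cup\{x\}$ with $\deg_xU_k\le d$. Then $\sum_k|c_k|\ge M$. In particular, if all $c_k=\pm1$, there are at least $M$ summands.
\item For complex roots, $|\PSres_d(f,g)|\le M\max_{i,j}|a_i-b_j|^{(m-d)(n-d)}$, with equality for $f=(x-a)^m$ and $g=(x-b)^n$.
\item Fix the multiplicities, and let the distinct roots of $f$ and $g$ be independent indeterminates over $\mathbb Q$. Let $\alpha$ be a root of $f$ of multiplicity $\mu$, and $\beta$ a root of $g$ of multiplicity $\nu$. The largest power of $\alpha-\beta$ dividing $\Sres_d(f,g)$ has exponent $\max\{\mu-d,0\}\cdot\max\{\nu-d,0\}$.
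\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take the coefficient of $x^d$ and set all $a_i=1$ and all $b_j=0$. The subresultant gives $M$, while each $U_k$ gives $0$ or $\pm1$.

(2) Apply the triangle inequality to $\cP_d(A,B)$.

(3) List the copies of $\alpha$ first in $A$ and those of $\beta$ first in $B$. In every $\R_\pi(A,B)$, the factors with $i\le\mu-d$ and $j\le\nu-d$ equal $\alpha-\beta$, which gives the divisibility. Remove these factors from $\cP_d(A,B)$. Then set $\alpha=\beta=0$, the other roots of $f$ equal to $1$, and the other roots of $g$ equal to $-1$. All the summands become nonnegative, and the one with all $\pi_{ij}=d$ becomes positive. Thus no higher power divides the coefficient of $x^d$.
\end{proof}

\subsection{The double sums}

It remains to evaluate the inner sums in Proposition~\ref{interp}.

\begin{lemma}\label{inner}
Let $Y$ and $Z$ be disjoint sets of indeterminates. Let $p,q,\delta\ge0$ and $d=p+q$ satisfy $|Y|+|Z|=d+\delta$.
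\begin{enumerate}
\item If $d\le\delta$, then $S_{p,q}(Y,Z;\emptyset)=\binom dp\,\cP_d(Y,Z)$.
\item If $d\ge\delta$, then $S_{p,q}(Y,Z;\emptyset)=\binom{\delta}{|Y|-p}\,\cP_\delta(Z,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu:=|Y|$ and $\nu:=|Z|$.

(1) Here $2d\le\mu+\nu$. By Lemma~\ref{hankel}(3) it suffices to show that $S_{d,0}(Y,Z;\emptyset)=\cP_d(Y,Z)$. If $d=0$ both sides are $\R(Y,Z)$, and if $d=\mu=\nu$ both are $1$. If $d>\min\{\mu,\nu\}$, then $\cP_d(Y,Z)=0$. In this case $S_{d,0}=S_{0,d}$ by Lemma~\ref{hankel}(3), and one of these two sums is empty. In the remaining cases $d$ is admissible for $Y$ and $Z$, and we take the coefficient of $x^d$ in $S_{d,0}(Y,Z;x)=\cQ_d(Y,Z)(x)$.

(2) Note that $(\mu-p)+(\nu-q)=\delta$. So both sides vanish if $p>\mu$ or $q>\nu$. Otherwise, apply Lemma~\ref{hankel}(1) to $(p,q)$ and to $(\mu-p,\nu-q)$, and match each subset $C'$ with its complement. Since $\R(C\sm C',C')=(-1)^{d\delta}\R(C',C\sm C')$, we obtain
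$$S_{p,q}(Y,Z;\emptyset)=(-1)^{(d+\delta+1)\nu+d\delta}\,S_{\mu-p,\nu-q}(Y,Z;\emptyset).$$
As $d+\delta=\mu+\nu$, the exponent is congruent modulo $2$ to $\mu\nu-d\delta=(\mu-\delta)(\nu-\delta)$. Part (1), with $d$ and $\delta$ exchanged, gives
$$S_{\mu-p,\nu-q}(Y,Z;\emptyset)=\binom\delta{\mu-p}\cP_\delta(Y,Z).$$
Finally, transposing the matrices $\pi$ shows that $(-1)^{(\mu-\delta)(\nu-\delta)}\cP_\delta(Y,Z)=\cP_\delta(Z,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
First let $A$ and $B$ be indeterminates, and apply Proposition~\ref{interp} with $X=\{x\}$. In every summand $|A^*\cup A'|+|B^*\cup B'|=d+\delta$, so Lemma~\ref{inner} gives
$$S_{p,q}(A^*\cup A',B^*\cup B';\emptyset)=T(A',B').$$
Together with \eqref{normal}, this proves the first identity in the ring obtained from $\Z[A,B,x]$ by inverting $\Delta(\ov A)\Delta(\ov B)$. It can therefore be specialized to any lists in $\K$ for which neither $\ov A$ nor $\ov B$ has a repeated entry. The second identity follows from \eqref{sylvester}, which is an identity of integer polynomials.
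\end{proof}

\subsection{The formula in the distinct roots}

Write
$$f=\prod_{i=1}^r(x-\alpha_i)^{m_i},\qquad g=\prod_{j=1}^s(x-\beta_j)^{n_j},$$
with the $\alpha_i$ distinct and the $\beta_j$ distinct, and put
$$V:=\prod_{i<j}(\alpha_j-\alpha_i)^{m_im_j}\prod_{i<j}(\beta_j-\beta_i)^{n_in_j}.$$
We regard $\beta_1<\dots<\beta_s<\alpha_1<\dots<\alpha_r<x$ as an ordered alphabet. The letters $\alpha_i$ and $\beta_j$ are different even if their values in $\K$ agree.

A \emph{word} is a sequence $w=(w_1,\dots,w_{m+n+1})$ in which each $\alpha_i$ occurs $m_i$ times, each $\beta_j$ occurs $n_j$ times, and $x$ occurs once. Let $\inv(w)$ be the number of pairs $k<l$ with $w_k>w_l$. For $d=p+q$, the word has \emph{type} $(p,q)$ if its last $d+1$ entries are, in some order, $x$, $p$ letters $\alpha$ and $q$ letters $\beta$. The positions of such a word carry the exponents
$$(e_1,\dots,e_{m+n+1}):=(0,1,\dots,m+n-d-1,\ 0,1,\dots,d).$$
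If a letter $c$ occurs $\mu$ times in $w$, at positions whose exponents from left to right are $\nu_1,\dots,\nu_\mu$, set
$$\chi_c(w):=\Big(\prod_{1\le i<j\le\mu}\frac{\nu_j-\nu_i}{j-i}\Big)\,c^{\,\nu_1+\dots+\nu_\mu-\binom\mu2}.$$
The product in parentheses is an integer. It is understood that $\chi_c(w)=0$ if two of the $\nu_i$ coincide, and that $0^0=1$.

\begin{theorem}\label{main3}
For all $0\le p\le m$ and $0\le q\le n$,
$$\Syl_{p,q}(A,B)(x)=\frac{(-1)^{q(m-p)}}{V}\sum_{w\text{ of type }(p,q)}(-1)^{\inv(w)}\prod_c\chi_c(w),$$
where $c$ runs over the alphabet.
\end{theorem}

The proof is in Section~\ref{a3}. By \eqref{sylvester}, the case $q=0$ gives every subresultant. Double sums are unchanged when the same constant is subtracted from $x$ and from all the roots, so we may assume that one root is $0$. Only the words in which this letter has the exponents $0,\dots,\mu-1$, in some order, then contribute.

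\begin{example}
Let $f=(x-\alpha)^2$, $g=x-\beta$ and $(p,q)=(1,0)$. The exponents are $(0,1,0,1)$. Only the words $\beta\alpha\alpha x$ and $\alpha\beta x\alpha$ contribute, and they give $-x$ and $\beta$. Their sum is $-g=-\Sres_1(f,g)$, in agreement with \eqref{sylvester}.
\end{example}

\section{Application to the B\'ezout coefficients}\label{s4}

Splitting the last column of the determinant that defines the subresultant into its multiples of $f$ and its multiples of $g$ gives the B\'ezout identity
$$\Sres_d(f,g)=F_d(f,g)\,f+G_d(f,g)\,g.$$
By \cite[Lem.~4.1]{DKSV}, for $0\le d<\min\{m,n\}$ one has
\begin{align*}
F_d(f,g)(x)&=(-1)^{m-d}\PSres_{d+1}\big((y-x)f(y),\,g(y)\big),\\
G_d(f,g)(x)&=\PSres_{d+1}\big(f(y),\,(y-x)g(y)\big),
\end{align*}
where the subresultants are taken with respect to $y$. Theorem~\ref{main1}, applied over $\K(x)$, now gives the following.

\begin{corollary}\label{bezout}
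For arbitrary lists $A$ and $B$ and $0\le d<\min\{m,n\}$,
$$F_d(f,g)(x)=(-1)^{m-d}\,\cP_{d+1}(A\cup\{x\},B),\qquad G_d(f,g)(x)=\cP_{d+1}(A,B\cup\{x\}).$$
\end{corollary}

\begin{example}
For $f=(x-a)^3$, $g=(x-b)^2$ and $d=1$, we find $F_1=1$ and $G_1=(a-b)+(a-b)+(a-x)$.
\end{example}

This also settles the double sums of non-admissible order. We may assume $m\le n$, because $\Syl_{p,q}(A,B)=(-1)^{pq+(m-p)(n-q)}\Syl_{q,p}(B,A)$.

\begin{corollary}\label{rest}
Let $A$ and $B$ be arbitrary lists with $m\le n$, and let $0\le p\le m$ and $0\le q\le n$. Set $d:=p+q$, $k:=m+n-d-1$ and $\sigma:=(m-p)(n-q)+n-p-1+nq$. If $n\le d<m+n$, then
\begin{align*}
\Syl_{p,q}(A,B)(x)={}&(-1)^{\sigma+m-k}\binom k{m-p}\,\cP_{k+1}(A\cup\{x\},B)\,f\\
&-(-1)^\sigma\binom k{n-q}\,\cP_{k+1}(A,B\cup\{x\})\,g.
\end{align*}
In the other non-admissible cases, the double sum is $0$ if $m<d<n-1$, is $(-1)^\sigma\binom mpf$ if $m<d=n-1$, and is $\R(A,B)fg$ if $d=m+n$.
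\end{corollary}

\begin{proof}
It suffices to treat indeterminates $A$ and $B$. For these, \cite[Th.~1]{KS} (see also \cite{DHKS09}) gives the last three values. For $n\le d<m+n$ it states that
$$\Syl_{p,q}(A,B)=(-1)^\sigma\Big(\binom k{m-p}F_k(f,g)\,f-\binom k{n-q}G_k(f,g)\,g\Big).$$
In this range $0\le k<m$, so Corollary~\ref{bezout} applies.
\end{proof}

\section{Comparisons with previous results}\label{s5}

\subsection{Single sums for multiple roots}
Let $q=0$, and let $d\ge\delta$ be admissible. Then $\ov m+\ov n\ge m+n-d>d$, so Theorem~\ref{main2} applies. The binomial coefficient in $T(A',B')$ is $\binom\delta{m'-|B'|}$, which vanishes for $|B'|>m'$. The factor $\cP_\delta(B^*\cup B',A^*\cup A')$ vanishes for $|B'|<m'$. For $|B'|=m'$ both are $1$. Hence
$$\Sres_d(f,g)(x)=\sum_{\substack{A'\subset\ov A\\ |A'|=d-m'}}\ \sum_{\substack{B'\subset\ov B\\ |B'|=m'}}W(A',B')\,\R(x,A'\cup B'),$$
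which is \cite[Th.~1.2]{DKSV}, term by term.

For $d<\min\{\delta,\ov m+\ov n\}$, the formula of \cite[Th.~1.5]{DKSV} involves the same pairs $(A',B')$ and, up to sign, the same quotients $W(A',B')$ as ours. Where it has a signed sum of products of confluent Schur polynomials, we have $\cP_d(A^*\cup A',B^*\cup B')$. Schur polynomials can of course be expanded into monomials. But they are not invariant under translation in general, so that expansion is not one in differences of roots.

Ap\'ery and Jouanolou \cite[Prop.~91]{AJ} have a formula without determinants that holds for all multiplicities. It involves $m+n-d$ distinct auxiliary points besides the roots.

\subsection{Double sums for multiple roots}
Extensions of the double sums for large $p$ and $q$ appear in Valdettaro's thesis \cite{Val}, as reported in \cite[\S5]{DKSV}. The formula of Roy and Szpirglas \cite{RS20} covers all $p$ and $q$. It is a sum of products of two determinants whose columns are derivatives, of not necessarily consecutive orders, of Vandermonde columns. Theorems~\ref{main2} and~\ref{main3} compute the same polynomial with no determinant left to evaluate. Our proof of Theorem~\ref{main3} starts from the rewriting of \eqref{double} by ordinary Vandermonde determinants that is used in \cite{RS20}.

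The two theorems have different merits. Theorem~\ref{main2} reduces to \eqref{double} term by term. In Theorem~\ref{main3} each multiple root contributes a single factor to a summand, but for simple roots one recovers a term of \eqref{double} only after adding many words. We do not know a natural formula with both features. Like Sylvester's sums, these formulas have exponentially many terms in general, and they are not meant as fast algorithms.

\subsection{One root each}
Let $f=(x-a)^m$, $g=(x-b)^n$ and $d<\min\{m,n\}$. Theorem~\ref{main1} gives
$$\Sres_d(f,g)(x)=(a-b)^{(m-d)(n-d)}\sum_{j=0}^dN_j\,(x-a)^j(x-b)^{d-j},$$
where $N_j$ is the number of $\pi\in\Pi_d(m,n)$ with $\ell(\pi)=d-j$. So the coefficients evaluated in \cite{BDKSV} count plane partitions with a prescribed corner entry.

In Theorem~\ref{main3}, take $(p,q)=(d,0)$ and translate $a$ to $0$. A contributing word is then determined by the exponent $j$ of $x$: the letter $b$ must take the exponents $(\{0,\dots,d\}\sm\{j\})\cup\{m,\dots,m+n-d-1\}$. The sum thus has just $d+1$ terms, one for each power $(x-a)^j$. It is the expansion at $a$ of the multiple of a Jacobi polynomial found in \cite{BKSV}.

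\subsection{Factorial Schur functions}\label{sschur}
The matrices $(i+\pi_{ij})$ are the semistandard tableaux with $m-d$ rows, $n-d$ columns and entries at most $m$. Hence $\cP_d(A,B)$ is the tableau expansion of a factorial, or supersymmetric, Schur function of rectangular shape, due to Macdonald \cite{Mac92} and to Goulden and Greene \cite{GG}. The same sum is studied as a weighted count of paths and of lozenge tilings in \cite{MPP}. Principal subresultants are known to be such Schur functions \cite{Las,LP}. So the equality $\PSres_d(f,g)=\cP_d(A,B)$ follows from these works, and we do not claim it as new. What Theorem~\ref{main1} adds is that the entire subresultant is obtained by attaching $d$ linear factors in $x$ to each tableau.

\appendix
\section{}

\subsection{Proof of Proposition~\ref{interp}}\label{a1}

We use the symmetric interpolation formula of Chen and Louck \cite{CL}. Let $E$ be a finite subset of a field, and let $0\le d<|E|$. If $h$ is a symmetric polynomial in a set $X$ of $|E|-d$ variables, of degree at most $d$ in each of them, then
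\begin{equation}\label{chenlouck}
h(X)=\sum_{E'\subset E,\ |E'|=d}h(E\sm E')\,\frac{\R(X,E')}{\R(E\sm E',E')}.
\end{equation}
We also need two specialization rules. For $X=\emptyset$ they are in \cite{LP,RS11,KS}.

\begin{lemma}\label{special}
For $a\in A$, $b\in B$ and $d=p+q$,
\begin{align*}
S_{p,q}(A,B;X\cup\{a\})&=\R(a,B)\,S_{p,q}(A\sm a,B;X),\\
S_{p,q}(A,B;X\cup\{b\})&=(-1)^d\,\R(A,b)\,S_{p,q}(A,B\sm b;X).
\end{align*}
\end{lemma}

\begin{proof}
In the first sum, the terms with $a\in A'$ vanish. In the others, the factors that contain $a$ multiply to
$$\frac{\R(a,B\sm B')\,\R(a,A'\cup B')}{\R(a,A')}=\R(a,B).$$
In the second sum, the terms with $b\in B'$ vanish. In the others, the factors that contain $b$ multiply to
$$\frac{\R(A\sm A',b)\,\R(b,A'\cup B')}{\R(B',b)}=(-1)^{p+q}\,\R(A,b).$$
In both cases the remaining factors form the corresponding term of the sum on the right.
\end{proof}

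\begin{proof}[Proof of Proposition~\ref{interp}]
Taking the coefficient of $x^d$ on both sides removes a variable $x$ from $X$. So we may assume that $|X|=\ov m+\ov n-d$. Apply \eqref{chenlouck} over $\mathbb Q(A,B)$ to $E=\ov A\cup\ov B$ and $h(X)=S_{p,q}(A,B;X)$.

Write $E'=A'\cup B'$ with $A'\subset\ov A$ and $B'\subset\ov B$, and let $\varepsilon:=(-1)^{d\,|\ov B\sm B'|}$. Use Lemma~\ref{special} first for the elements of $\ov A\sm A'$ and then for those of $\ov B\sm B'$. This gives
$$h(E\sm E')=\varepsilon\,\R(\ov A\sm A',B)\,\R(A^*\cup A',\ov B\sm B')\,S_{p,q}(A^*\cup A',B^*\cup B';\emptyset).$$
On the other hand,
$$\R(E\sm E',E')=\varepsilon\,\R(\ov A\sm A',A')\,\R(\ov A\sm A',B')\,\R(A',\ov B\sm B')\,\R(B',\ov B\sm B').$$
In the quotient, the factors $\varepsilon$, $\R(\ov A\sm A',B')$ and $\R(A',\ov B\sm B')$ cancel. What remains is $W(A',B')\,S_{p,q}(A^*\cup A',B^*\cup B';\emptyset)$.
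\end{proof}

\subsection{Proof of Proposition~\ref{paths}}\label{a2}

We rewrite the determinant of Lemma~\ref{hankel}(2) in two bases for which its entries become sums over paths. For a path $\gamma$, put
$$\omega(\gamma):=\prod_{(i,j)\in\gamma}\frac1{a_i-b_j},$$
where the product includes both endpoints.

\smallskip\noindent\emph{Step 1: residues as sums over paths.}
Fix a cell $v=(i_0,j_0)$. For $i_0-1\le i\le m$ and $1\le j\le j_0+1$, let
$$\rho(i,j):=\sum_{a\in A}\res_{t=a}\frac1{\prod_{h=i_0}^{i}(t-a_h)\prod_{h=j}^{j_0}(t-b_h)}.$$
Then $\rho(i_0-1,j)=0$ and $\rho(i_0,j_0+1)=1$. For $i>i_0$, the residue theorem gives $\rho(i,j_0+1)=0$. For $i\ge i_0$ and $j\le j_0$, the identity $a_i-b_j=(t-b_j)-(t-a_i)$ yields
$$(a_i-b_j)\,\rho(i,j)=\rho(i,j+1)-\rho(i-1,j).$$
By induction on $(i-i_0)+(j_0-j)$, we obtain
\begin{equation}\label{rho}
\rho(i,j)=(-1)^{i-i_0}\sum_{\gamma:(i,j)\to v}\omega(\gamma)\qquad(i\ge i_0,\ j\le j_0).
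\end{equation}

\smallskip\noindent\emph{Step 2: two bases.}
For $1\le k,l\le d$, consider the polynomials of degree $d-1$
$$\varphi_k(t):=\prod_{i>m-d+k}(t-a_i)\prod_{j<k}(t-b_j),\qquad
\psi_l(t):=\prod_{i<l}(t-a_i)\prod_{j>n-d+l}(t-b_j).$$
Let $D_\varphi$ and $D_\psi$ be the determinants of their coefficient matrices in the basis $1,t,\dots,t^{d-1}$. The matrices $(\varphi_k(b_j))_{1\le k,j\le d}$ and $(\psi_l(a_i))_{1\le l,i\le d}$ are triangular. Hence
$$D_\varphi\,\Delta(b_1,\dots,b_d)=\prod_k\varphi_k(b_k),\qquad D_\psi\,\Delta(a_1,\dots,a_d)=\prod_l\psi_l(a_l).$$
Cancelling the Vandermonde factors leaves the following products over cells:
\begin{equation}\label{corners}
D_\varphi=(-1)^{\binom d2}\prod_{j-i<d-m}(a_i-b_j),\qquad D_\psi=\prod_{j-i>n-d}(a_i-b_j).
\end{equation}

\smallskip\noindent\emph{Step 3: the entries.}
We claim that
\begin{equation}\label{entry}
L_A\big((x-t)\varphi_k\psi_l\big)=(-1)^{m-d+k-l}\sum_{\gamma:u_k\to v_l}\xi(\gamma)\,\omega(\gamma).
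\end{equation}
Every path from $u_k$ to $v_l$ has $m+n-2d\ge1$ steps, so $\xi(\gamma)$ is defined.

If $l>m-d+k$, there is no such path. In this case $f$ divides $\varphi_k\psi_l$, so the left side is zero too. If $k>n-d+l$, there is again no path, and $g$ divides $\varphi_k\psi_l$. Then $L_B((x-t)\varphi_k\psi_l)=0$, and the left side vanishes by \eqref{residue}, because $2d-1\le m+n-2$.

In the remaining case, take $v=v_l$ and $(i,j)=u_k$ in Step 1. The rational function that defines $\rho(i,j)$ is then exactly $\varphi_k\psi_l/(fg)$. From
$$(a_i-b_j)(x-t)=(x-a_i)(t-b_j)-(x-b_j)(t-a_i)$$
we get
$$L_A\big((x-t)\varphi_k\psi_l\big)=\frac{(x-a_i)\,\rho(i,j+1)-(x-b_j)\,\rho(i-1,j)}{a_i-b_j}.$$
By \eqref{rho}, the two terms account for the paths whose first step goes right and up, respectively. If no path begins with one of these steps, the corresponding boundary value of $\rho$ is zero, since $u_k\ne v_l$. This proves \eqref{entry}.

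\smallskip\noindent\emph{Step 4: the determinant.}
The weight $\xi(\gamma)\omega(\gamma)$ is a product of weights of cells and of steps, the factor $\xi$ being carried by the steps that leave the diagonal $j-i=d-m$. Disjoint paths keep their order along the diagonals, so a disjoint family must join each $u_k$ to $v_k$. The Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV} says that in this situation the determinant of the sums over paths is the sum of the weights of the disjoint families. With \eqref{entry}, it gives
\begin{align*}
D_\varphi D_\psi\det\Big(L_A\big((x-t)t^{i+j}\big)\Big)_{0\le i,j<d}
&=\det\Big(L_A\big((x-t)\varphi_k\psi_l\big)\Big)_{1\le k,l\le d}\\
&=(-1)^{d(m-d)}\sum_{\Gamma\in\mathcal F}\prod_{k=1}^d\xi(\gamma_k)\,\omega(\gamma_k).
\end{align*}
Now Lemma~\ref{hankel}(2) with $q=0$, together with \eqref{corners}, yields
$$S_{d,0}(A,B;x)=\prod_{d-m\le j-i\le n-d}(a_i-b_j)\ \sum_{\Gamma\in\mathcal F}\prod_{k=1}^d\xi(\gamma_k)\,\omega(\gamma_k).$$
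The factors $\omega(\gamma_k)$ cancel the cells that lie on the paths, and the free cells remain. \qed

\subsection{Proof of Theorem~\ref{main3}}\label{a3}

Let $A$ and $B$ be lists of indeterminates, and write $(z_1,\dots,z_{m+n+1})$ for the concatenation $(B,A,x)$. Cut this list into consecutive blocks $Z_c$, one for each letter $c$ in the order of the alphabet, of lengths $n_1,\dots,n_s,m_1,\dots,m_r,1$. At the end we specialize every variable of $Z_c$ to $c$.

For concatenated lists, $\Delta(Y,Z)=\Delta(Y)\Delta(Z)\R(Z,Y)$. Hence the term of \eqref{double} indexed by the sublists $A'$ and $B'$ equals
$$\varepsilon_A\,\varepsilon_B\,\frac{\Delta(B\sm B',A\sm A')\,\Delta(B',A',x)}{\Delta(A)\,\Delta(B)}.$$
Here $\varepsilon_A$ and $\varepsilon_B$ are the signs of the permutations that take $A$ to $(A\sm A',A')$ and $B$ to $(B\sm B',B')$. The permutation that takes $(B,A,x)$ to $(B\sm B',A\sm A',B',A',x)$ has sign $(-1)^{q(m-p)}\varepsilon_A\varepsilon_B$. Expanding the two Vandermonde determinants in the numerator, we find
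\begin{equation}\label{expand}
\Syl_{p,q}(A,B)(x)=\frac{(-1)^{q(m-p)}}{\Delta(A)\Delta(B)}\sum_\tau\sgn(\tau)\prod_{k=1}^{m+n+1}z_{\tau(k)}^{\,e_k}.
\end{equation}
The sum runs over the permutations $\tau$ for which the last $d+1$ entries of $(z_{\tau(1)},\dots,z_{\tau(m+n+1)})$ are $x$, $p$ elements of $A$ and $q$ elements of $B$, in some order.

Replacing each variable in this sequence by the letter of its block gives a word $w$ of type $(p,q)$. Among the permutations that give a fixed word $w$, exactly one keeps every block in increasing order, and its sign is $(-1)^{\inv(w)}$. The others are obtained from it by permuting the variables within the blocks. So these permutations together contribute
$$(-1)^{\inv(w)}\prod_c\det\big(z^{\nu_i}\big)_{1\le i\le\mu,\ z\in Z_c}$$
to the sum in \eqref{expand}, where $\nu_1,\dots,\nu_\mu$ are the exponents of $c$ in $w$.

The quotient $\det(z^{\nu_i})/\Delta(Z_c)$ is zero if two exponents coincide. Otherwise it is, up to sign, a Schur polynomial of degree $\nu_1+\dots+\nu_\mu-\binom\mu2$. It has integer coefficients, and its value at $(1,\dots,1)$ is $\prod_{i<j}(\nu_j-\nu_i)/(j-i)$ by Weyl's dimension formula \cite[\S I.3]{Mac95}. By homogeneity it specializes to $\chi_c(w)$, in any characteristic.

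Finally, $\Delta(A)\Delta(B)/\prod_c\Delta(Z_c)$ is the product of the differences of variables from different blocks of $A$ and from different blocks of $B$. It specializes to $V\ne0$. Thus \eqref{expand} specializes to the stated formula. \qed

\end{document}
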